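\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{assp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\Sym}{\mathscr{C}^{0,\varrho}_{\mathrm{pw}}S_d}

\title[A short proof of the probabilistic Weyl law]{A short proof of the probabilistic Weyl law for twisted Toeplitz matrices with rough symbols}
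\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
No\"el proved that, after a small random perturbation, the eigenvalues of a twisted Toeplitz matrix with a piecewise H\"older symbol are asymptotically distributed like the values of the symbol. We give a short and elementary proof. It rests on one inequality for the logarithmic potential of a matrix whose approximate eigenvectors resolve the identity. The proof also shows that No\"el's hypothesis on the sublevel sets of the symbol can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

Let $\T^d:=(\R/\Z)^d$ and equip the phase space $\Gamma:=[0,1]^d\times\T^d$ with its Lebesgue probability measure $\Leb$. A symbol $p:\Gamma\to\C$ that is smooth in the second variable has a Fourier expansion
\[
p(x,\xi)=\sum_{\nu\in\Z^d}p_\nu(x)e^{2i\pi\ps{\nu}{\xi}}.
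\]
For $N\geq1$, put $\Lambda:=\{1,\dots,N\}^d$ and $n:=N^d$. The \emph{twisted Toeplitz matrix} of $p$ is the $n\times n$ matrix
\begin{equation}\label{eq:M}
M_N(p):=\bigl(p_{j-k}(j/N)\bigr)_{j,k\in\Lambda}.
\end{equation}
We use the symbol class of No\"el \cite{Noel}; see Section \ref{sec:hyp} for the conventions.

\begin{defn}\label{def:class}
Let $0<\varrho\leq1$. A function $p:\Gamma\to\C$ belongs to $\Sym$ if it is smooth in $\xi$, each $\partial_\xi^\alpha p$ is bounded, and there are disjoint connected open sets $U_1,\dots,U_s\subset[0,1]^d$ with dense union such that each $\partial_\xi^\alpha p(\cdot,\xi)$ is $\varrho$-H\"older on each $U_i$, uniformly in $\xi$. The singular set of $p$ is $\mathscr{U}_p:=\bigcup_i\partial U_i$.
\end{defn}

We make one assumption on the symbol and one on the noise.

\begin{assp}\label{as:sing}
For some $0<\kappa_1\leq1$, the set $(\mathscr{U}_p+B(0,r))\cap[0,1]^d$ has measure $\cO(r^{\kappa_1})$ as $r\to0$.
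\end{assp}

\begin{assp}\label{as:noise}
The random $n\times n$ matrices $Q_N$ have the following properties.
\begin{enumerate}
\item For some $\kappa_3>0$, we have $\mathbb{E}\|Q_N\|=\cO(N^{\kappa_3})$.
\item To each $\theta>0$ corresponds a $\beta>0$ such that, whenever $A_N$ are deterministic $n\times n$ matrices with $\|A_N\|=\cO(N^\theta)$, the least singular value of $A_N+Q_N$ satisfies
\[
\mathbb{P}\bigl(s_n(A_N+Q_N)\leq N^{-\beta}\bigr)\longrightarrow0\qquad(N\to\infty).
\]
\end{enumerate}
\end{assp}

We write $\mu_X$ for the empirical spectral measure of an $n\times n$ matrix $X$. It gives mass $1/n$ to each eigenvalue, counted with algebraic multiplicity.

\begin{thm}\label{thm:main}
Let $p\in\Sym$ satisfy Assumption \ref{as:sing} and let $Q_N$ satisfy Assumption \ref{as:noise}. Fix $\delta_0>0$ and put $\delta:=N^{-(\kappa_3+\delta_0)}$. Then, as $N\to\infty$,
\[
\mu_{M_N(p)+\delta Q_N}\longrightarrow p_*\Leb\qquad\text{weakly in probability}.
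\]
\end{thm}

The same argument allows an additional deterministic perturbation.

\begin{cor}\label{cor:main}
Theorem \ref{thm:main} remains true for $M_N(p)+R_N+\delta Q_N$ if $R_N$ is deterministic, $\|R_N\|=\cO(1)$, and $\|R_N\|_{\HS}^2=\cO(N^{d-\kappa_4})$ for some $\kappa_4>0$. This applies in particular when $\|R_N\|=\cO(1)$ and $\operatorname{rank}R_N=\cO(N^{d-\kappa_4})$.
\end{cor}

These statements contain Theorem 1.2 and Corollary 1.3 of \cite{Noel}. Our two assumptions are Assumptions 1 and 3 there. No\"el also requires that, for some $\kappa_2>0$ and uniformly in $z\in\C$,
\begin{equation}\label{eq:sublevel}
\Leb\bigl(\{|p-z|^2\leq t\}\bigr)=\cO(t^{\kappa_2})\qquad(t\to0).
\end{equation}
We do not need this condition.

The proof in \cite{Noel} mollifies the symbol, develops a semiclassical functional calculus on rescaled tori, and counts small singular values. It then sets up a Grushin problem and finally removes the mollification. Our purpose is to show that all these steps can be avoided by testing the perturbed matrix on truncated plane waves.

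\begin{exmp}
Let $d=1$ and $p(x,\xi)=\one_{[1/2,1]}(x)e^{2i\pi\xi}$. Condition \eqref{eq:sublevel} fails at $z=0$, but Theorem \ref{thm:main} applies. In the limit, half of the spectral mass sits at the origin and the other half is uniform on the unit circle.
\end{exmp}

\section{Related results and comments}

\subsection{Related results}

Basak, Paquette and Zeitouni obtained the limit law for banded triangular twisted Toeplitz matrices with Gaussian noise \cite{BPZ1}, and for banded Toeplitz matrices with general noise \cite{BPZ2}. The first paper freezes the coefficients on blocks and uses a deterministic equivalent for the determinant. Vogel and Zeitouni \cite{VZ} extended this equivalent to noise satisfying Assumption \ref{as:noise}. To apply it, one must still count the small singular values and evaluate the product of the others. The semiclassical approach of \cite{Noel} follows the work of Christiansen and Zworski \cite{CZ} and of Vogel \cite{Vogel} on quantized tori. Bertoni \cite{Bertoni} has recently carried it over to random potentials. These three papers use conditions of the type \eqref{eq:sublevel}, and the last two give quantitative eigenvalue counts, which we do not address.

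The earlier work closest in spirit to ours is that of O'Rourke and Wood \cite{OW}. They treat banded Toeplitz matrices by comparison with circulants, using replacement principles for perturbations of small norm and of small rank. For variable coefficients, the corresponding approximation by block Fourier bases belongs to the theory of locally Toeplitz sequences started by Tilli \cite{Tilli}; see Barbarino and Garoni \cite{BG}. We compare the perturbed matrix directly with the symbol, so we need no auxiliary matrix, no splitting into small norm and small rank, and no Riemann sums.

Our ingredients have classical origins. Trefethen and Chapman \cite{TC} studied wave packets as approximate eigenvectors of twisted Toeplitz matrices. Comparing traces with phase space integrals through a resolution of the identity is the coherent state method of Berezin \cite{Berezin} and Lieb \cite{Lieb}. Inequality \eqref{eq:HW} below is a version, for such a resolution, of the inequalities of Hoffman and Wielandt \cite{HW} and Mirsky \cite{Mirsky}. The passage from potentials to measures through a local $L^2$ bound is standard; see Tao and Vu \cite{TV}. No result from these papers or from \cite{Noel} is used without proof.

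\subsection{Comments on the hypotheses of Theorem \ref{thm:main}}\label{sec:hyp}

The bounds on $\partial_\xi^\alpha p$ in Definition \ref{def:class} include the points $x\in\mathscr{U}_p$, which the grid may hit. This is implicit in \cite[Definition 1.1]{Noel}: it is stated in \cite[Remark 5.1]{Noel} and used there to bound $\|M_N(p)\|$. It is automatic when $d=1$, or when the values of $p$ on $\mathscr{U}_p$ are inherited from adjacent pieces.

The sets $U_i$ cover $[0,1]^d\setminus\mathscr{U}_p$, since their closures cover the cube. Under Assumption \ref{as:sing} the set $\mathscr{U}_p$ is negligible, so $p$ is continuous almost everywhere and $p_*\Leb$ is well defined.

Formula \eqref{eq:M} is the matrix used in the proof in \cite{Noel}, where the semiclassical parameter is $h=(2\pi N)^{-1}$. The slightly different conventions in the introduction of that paper are covered by Remark \ref{rem:conv}.

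\subsection{Outline of the proof}

In Section \ref{sec:packets} we attach to each $\rho\in\Gamma$ a unit vector $e_\rho$. These vectors resolve the identity, and $M_N(p)e_\rho$ equals $p(\rho)e_\rho$ up to an error that is polynomially small in mean square. Adding $\delta Q_N$ preserves this property.

In Section \ref{sec:potential} we show that, for any matrix $X$, this error controls the difference between the logarithmic potentials of $\mu_X$ and $p_*\Leb$ at almost every point $z$. The least singular value of $X-z$ enters the bound only through its logarithm.

In Section \ref{sec:proof}, Assumption \ref{as:noise} shows that this logarithm costs a factor $\cO(\log N)$, except for $z$ in a set of small area. The theorem follows.

\subsection*{Notations}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. The singular values of $A$ are $s_1(A)\geq\dots\geq s_n(A)$. The cardinality of a finite set $J$ is $|J|$, and $|\nu|_1:=|\nu_1|+\dots+|\nu_d|$. Lebesgue measure on $\C$ is also denoted by $\Leb$, and $d\rho$ stands for integration over $\Gamma$. Constants in $\cO(\cdot)$ are deterministic and independent of $N$.

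\section{Wave packets}\label{sec:packets}

Let $p\in\Sym$ satisfy Assumption \ref{as:sing}. By integration by parts, $a_\nu:=\sup_x|p_\nu(x)|$ decays faster than any power of $|\nu|_1$. If vectors $u\in\C^\Lambda$ are extended by zero to $\Z^d$, then
\begin{equation}\label{eq:action}
(M_N(p)u)(j)=\sum_{\nu\in\Z^d}p_\nu(j/N)\,u(j-\nu),\qquad j\in\Lambda.
\end{equation}
In particular, $\|M_N(p)\|\leq\sum_\nu a_\nu=\cO(1)$.

Let $\ell:=\lfloor\sqrt N\rfloor$. Cut $(0,N]$ at integer points into half-open intervals with lengths between $\ell$ and $2\ell$. Their products partition $(0,N]^d$ into boxes. For $x\in(0,1]^d$, let $J_x\subset\Lambda$ be the set of integer points of the box containing $Nx$. For $\rho=(x,\xi)$, define the unit vector $e_\rho\in\C^\Lambda$ by
\[
e_\rho(j):=|J_x|^{-1/2}\,\one_{J_x}(j)\,e^{-2i\pi\ps{j}{\xi}}.
\]
The map $x\mapsto J_x$ takes each of its values $J$ on a set of measure $|J|/n$. Parseval's identity in $\xi$ therefore gives
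\begin{equation}\label{eq:frame}
\int|\ps{v}{e_\rho}|^2\,d\rho=\sum_J\frac{|J|}{n}\cdot\frac1{|J|}\sum_{j\in J}|v(j)|^2=\frac{\|v\|^2}{n},\qquad v\in\C^\Lambda.
\end{equation}
Summing over the conjugated rows of a matrix $A$, we obtain
\begin{equation}\label{eq:HS}
\int\|Ae_\rho\|^2\,d\rho=\frac1n\|A\|_{\HS}^2\leq\|A\|^2.
\end{equation}
For any $n\times n$ matrix $X$, set
\[
\varepsilon(X):=\Bigl(\int\|(X-p(\rho))e_\rho\|^2\,d\rho\Bigr)^{1/2}.
\]

\begin{prop}\label{prop:packets}
We have $\varepsilon(M_N(p))^2=\cO(N^{-\varrho}+N^{-\kappa_1/2})$.
\end{prop}

\begin{proof}
Fix $\rho=(x,\xi)$ and write $J=J_x$. By \eqref{eq:action}, the $j$th entry of $(M_N(p)-p(\rho))e_\rho$ is $|J|^{-1/2}e^{-2i\pi\ps{j}{\xi}}$ times
\[
\sum_\nu p_\nu(j/N)e^{2i\pi\ps{\nu}{\xi}}\bigl(\one_{J+\nu}(j)-\one_J(j)\bigr)+\bigl(p(j/N,\xi)-p(x,\xi)\bigr)\one_J(j).
\]
Shifting $J$ by one step along an axis changes at most $2|J|/\ell$ values of its indicator function. Hence $\|\one_{J+\nu}-\one_J\|\leq|\nu|_1(2|J|/\ell)^{1/2}$, and the triangle inequality yields
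\begin{equation}\label{eq:residual}
\|(M_N(p)-p(\rho))e_\rho\|\leq\sqrt{2/\ell}\,\sum_\nu|\nu|_1a_\nu+\max_{j\in J}|p(j/N,\xi)-p(x,\xi)|.
\end{equation}

The points $j/N$ with $j\in J$ lie in $B(x,r)\cap[0,1]^d$, where $r:=2\sqrt d\,\ell/N$. If $x\notin\mathscr{U}_p+B(0,r)$, this convex set avoids $\mathscr{U}_p$, so by connectedness it lies in a single $U_i$. The maximum in \eqref{eq:residual} is then $\cO(r^\varrho)$. The remaining $x$ form a set of measure $\cO(r^{\kappa_1})$, on which the maximum is $\cO(1)$. Squaring and integrating \eqref{eq:residual} gives
\[
\varepsilon(M_N(p))^2=\cO(\ell^{-1}+r^{2\varrho}+r^{\kappa_1}).
\]
This is the claim, because $\ell^{-1}$ and $r$ are $\cO(N^{-1/2})$ and $\kappa_1\leq1$.
\end{proof}

\begin{rem}\label{rem:conv}
Using $p_{k-j}$ in \eqref{eq:M}, as in \cite[(1.5)]{Noel}, replaces $p$ by $p(x,-\xi)$ and leaves $p_*\Leb$ unchanged. One may also follow \cite[(1.1)--(1.3)]{Noel}: extend $p$ by zero outside the cube and sample it at $2\pi hj$ instead of $j/N$, where $N-1\leq(2\pi h)^{-1}<N$. This moves each sampling point by at most $\sqrt d/(N-1)\leq r$. The proof above then applies with $2r$ in place of $r$ and with the boundary of the cube added to $\mathscr{U}_p$, which preserves Assumption \ref{as:sing}. The next two sections do not involve the sampling points.
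\end{rem}

\section{Estimate of the logarithmic potential}\label{sec:potential}

The logarithmic potential of a compactly supported probability measure $m$ on $\C$ is $\phi_m(z):=\int\log|w-z|\,dm(w)$. With $\mu:=p_*\Leb$, we have
\[
\phi_\mu(z)=\int\log|p(\rho)-z|\,d\rho,\qquad
\phi_{\mu_X}(z)=\frac1n\log|\det(X-z)|=\frac1n\sum_{k=1}^n\log s_k(X-z).
\]
We also set $G(z):=\int|p(\rho)-z|^{-1}\,d\rho$.

\begin{prop}\label{prop:potential}
Let $X$ be any $n\times n$ matrix. Let $z\in\C$ and $T\geq1$ satisfy $G(z)<\infty$ and $\sup_\Gamma|p-z|\leq T\,s_n(X-z)$. Then
\[
|\phi_{\mu_X}(z)-\phi_\mu(z)|\leq(1+\log T)\sqrt{\varepsilon(X)\,G(z)}.
\]
\end{prop}

\begin{proof}
Put $Y:=X-z$, $s_k:=s_k(Y)$ and $t(\rho):=|p(\rho)-z|$. Since $t$ is bounded and $G(z)<\infty$, we have $t>0$ almost everywhere and $\log t$ is integrable. In particular, $s_n>0$.

1. We first couple the singular values $s_k$ with the values of $t$. Choose orthonormal bases $(u_k)$ and $(v_k)$ with $Yv_k=s_ku_k$, and let
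\[
w_k(\rho):=\tfrac12\bigl(|\ps{u_k}{e_\rho}|^2+|\ps{v_k}{e_\rho}|^2\bigr).
\]
Then $\sum_kw_k(\rho)=1$, and $\int w_k\,d\rho=1/n$ by \eqref{eq:frame}. Thus the weights $w_k(\rho)\,d\rho$ define a probability measure $\gamma$ on $\{1,\dots,n\}\times\Gamma$ whose marginals are the uniform measure and $\Leb$. By \eqref{eq:HS},
\[
\int s_k^2\,d\gamma=\frac1n\|Y\|_{\HS}^2=\int\|Ye_\rho\|^2\,d\rho,
\]
and by the inequality $ab\leq(a^2+b^2)/2$,
\[
|\ps{Ye_\rho}{e_\rho}|=\Bigl|\sum_ks_k\ps{e_\rho}{v_k}\ps{u_k}{e_\rho}\Bigr|\leq\sum_ks_kw_k(\rho).
\]
Expanding the squares, we deduce
\begin{equation}\label{eq:HW}
\begin{split}
\int(s_k-t(\rho))^2\,d\gamma
&\leq\int\Bigl(\|Ye_\rho\|^2-2t(\rho)|\ps{Ye_\rho}{e_\rho}|+t(\rho)^2\Bigr)d\rho\\
&\leq\int\|Ye_\rho-(p(\rho)-z)e_\rho\|^2\,d\rho=\varepsilon(X)^2.
\end{split}
\end{equation}

2. We now pass to logarithms, using the elementary bound
\begin{equation}\label{eq:log}
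|\log y|\leq(1+\log T)\,|y-1|^{1/2},\qquad y\geq1/T.
\end{equation}
Indeed, for $y\geq1$ we have $\log y=\int_0^{\sqrt{y-1}}\frac{2a}{1+a^2}\,da\leq\sqrt{y-1}$. For $1/T\leq y\leq1$ we have
\[
\log(1/y)=y\log(1/y)+(1-y)\log(1/y)\leq(1-y)(1+\log T),
\]
and $1-y\leq\sqrt{1-y}$.

Apply \eqref{eq:log} to $y=s_k/t(\rho)$. Given the marginals of $\gamma$, the Cauchy--Schwarz inequality yields
\begin{align*}
|\phi_{\mu_X}(z)-\phi_\mu(z)|=\Bigl|\int\log\frac{s_k}{t(\rho)}\,d\gamma\Bigr|
&\leq(1+\log T)\int\frac{|s_k-t(\rho)|^{1/2}}{t(\rho)^{1/2}}\,d\gamma\\
&\leq(1+\log T)\Bigl(\int|s_k-t(\rho)|\,d\gamma\Bigr)^{1/2}G(z)^{1/2}.
\end{align*}
The last integral is at most $\varepsilon(X)$ by \eqref{eq:HW}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We prove Corollary \ref{cor:main} at the same time; the theorem is the case $R_N=0$. The last sentence of the corollary follows from $\|R_N\|_{\HS}^2\leq\|R_N\|^2\operatorname{rank}R_N$. Put
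\[
X_N:=M_N(p)+R_N+\delta Q_N,\qquad\mu_N:=\mu_{X_N}.
\]

1. \emph{The norm bound.} By Markov's inequality, the event $\Omega_N:=\{\delta\|Q_N\|\leq N^{-\delta_0/2}\}$ has probability $1-\cO(N^{-\delta_0/2})$. On $\Omega_N$ we have $\|X_N\|=\cO(1)$, so $\mu_N$ and $\mu$ are supported in a fixed closed disc $D$. Moreover, the triangle inequality, \eqref{eq:HS} and Proposition \ref{prop:packets} give, on $\Omega_N$,
\begin{equation}\label{eq:eps}
\varepsilon(X_N)\leq\varepsilon(M_N(p))+n^{-1/2}\|R_N\|_{\HS}+\delta\|Q_N\|=\cO(N^{-c})
\end{equation}
for some fixed $c>0$.

2. \emph{The least singular value.} Let $\beta$ correspond to $\theta:=\kappa_3+\delta_0$ in Assumption \ref{as:noise}. Fix a compact set $K\subset\C$ and consider the random set
\[
Z_N:=\{z\in K\;:\;s_n(X_N-z)\leq\delta N^{-\beta}\}.
\]
For each $z\in K$, the assumption applied to $A_N=\delta^{-1}(M_N(p)+R_N-z)$ shows that $\mathbb{P}(z\in Z_N)\to0$. By Fubini's theorem and dominated convergence,
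\begin{equation}\label{eq:area}
\mathbb{E}\,\Leb(Z_N)=\int_K\mathbb{P}(z\in Z_N)\,\Leb(dz)\longrightarrow0.
\end{equation}

3. \emph{Convergence of the potentials.} Since $|z|^{-1}$ and $\log^2|z|$ are locally integrable on $\C$,
\[
\sup_{w\in D}\int_K\bigl(|w-z|^{-1}+\log^2|w-z|\bigr)\,\Leb(dz)<\infty.
\]
Integrating in $w$ shows that $G\in L^1(K)$, so $G$ is finite almost everywhere on $K$ and $\sqrt G\in L^1(K)$. With Jensen's inequality, it also shows that $\|\phi_m\|_{L^2(K)}=\cO(1)$ uniformly over probability measures $m$ on $D$.

Suppose that $\Omega_N$ holds. At almost every $z\in K\setminus Z_N$, Proposition \ref{prop:potential} applies to $X_N$ with $T=CN^{\theta+\beta}$, where $C\geq1$ bounds $|w-z|$ on $D\times K$. On $Z_N$ we use the $L^2$ bound and the Cauchy--Schwarz inequality instead. In view of \eqref{eq:eps}, this gives
\[
\|\phi_{\mu_N}-\phi_\mu\|_{L^1(K)}=\cO(N^{-c/2}\log N)+\cO\bigl(\Leb(Z_N)^{1/2}\bigr).
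\]
By \eqref{eq:area} and $\mathbb{P}(\Omega_N)\to1$, the left-hand side tends to $0$ in probability.

4. \emph{Convergence of the measures.} Let $f$ be bounded and continuous on $\C$, and let $\eta>0$. Choose $\varphi\in\mathscr{C}_c^\infty(\C)$ with $|f-\varphi|\leq\eta$ on $D$, and take $K=\operatorname{supp}\varphi$. Integrating Green's formula
\[
\varphi(w)=\frac1{2\pi}\int_K\Delta\varphi(z)\log|w-z|\,\Leb(dz)
\]
against $\mu_N-\mu$, we find that, on $\Omega_N$,
\[
\Bigl|\int f\,d\mu_N-\int f\,d\mu\Bigr|\leq2\eta+\frac1{2\pi}\|\Delta\varphi\|_{L^\infty}\,\|\phi_{\mu_N}-\phi_\mu\|_{L^1(K)}.
\]
By step 3, the left-hand side exceeds $3\eta$ with probability tending to $0$. This proves Theorem \ref{thm:main} and Corollary \ref{cor:main}. \qed

\begin{thebibliography}{99}

\bibitem{BG} G. Barbarino and C. Garoni, \emph{Normal form for GLT sequences, functions of normal GLT sequences, and spectral distribution of perturbed normal matrices}, arXiv:1805.08708.

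\bibitem{BPZ1} A. Basak, E. Paquette and O. Zeitouni, \emph{Regularization of non-normal matrices by Gaussian noise---the banded Toeplitz and twisted Toeplitz cases}, Forum Math. Sigma \textbf{7} (2019); arXiv:1712.00042.

\bibitem{BPZ2} A. Basak, E. Paquette and O. Zeitouni, \emph{Spectrum of random perturbations of Toeplitz matrices with finite symbols}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1812.06207.

\bibitem{Berezin} F. A. Berezin, \emph{Covariant and contravariant symbols of operators}, Math. USSR Izv. \textbf{6} (1972), 1117--1151.

\bibitem{Bertoni} N. Bertoni, \emph{A probabilistic Weyl law for quantized tori with random potentials}, arXiv:2611.36359.

\bibitem{CZ} T. J. Christiansen and M. Zworski, \emph{Probabilistic Weyl laws for quantized tori}, Comm. Math. Phys. \textbf{299} (2010), 305--334.

\bibitem{HW} A. J. Hoffman and H. W. Wielandt, \emph{The variation of the spectrum of a normal matrix}, Duke Math. J. \textbf{20} (1953), 37--39.

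\bibitem{Lieb} E. H. Lieb, \emph{The classical limit of quantum spin systems}, Comm. Math. Phys. \textbf{31} (1973), 327--340.

\bibitem{Mirsky} L. Mirsky, \emph{Symmetric gauge functions and unitarily invariant norms}, Quart. J. Math. \textbf{11} (1960), 50--59.

\bibitem{Noel} L. No\"el, \emph{Probabilistic Weyl law for twisted Toeplitz matrices with rough symbols}, arXiv:2604.07370.

\bibitem{OW} S. O'Rourke and P. M. Wood, \emph{Quantitative results for banded Toeplitz matrices subject to random and deterministic perturbations}, arXiv:2106.04785.

\bibitem{TV} T. Tao and V. Vu, with an appendix by M. Krishnapur, \emph{Random matrices: universality of ESDs and the circular law}, Ann. Probab. \textbf{38} (2010), 2023--2065.

\bibitem{Tilli} P. Tilli, \emph{Locally Toeplitz sequences: spectral properties and applications}, Linear Algebra Appl. \textbf{278} (1998), 91--120.

\bibitem{TC} L. N. Trefethen and S. J. Chapman, \emph{Wave packet pseudomodes of twisted Toeplitz matrices}, Comm. Pure Appl. Math. \textbf{57} (2004), 1233--1264.

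\bibitem{Vogel} M. Vogel, \emph{Almost sure Weyl law for quantized tori}, Comm. Math. Phys. \textbf{378} (2020); arXiv:1912.08876.

\bibitem{VZ} M. Vogel and O. Zeitouni, \emph{Deterministic equivalence for noisy perturbations}, arXiv:2001.09024.

\end{thebibliography}

\end{document}
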